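\documentclass[10pt,reqno,oneside]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,stmaryrd,dsfont}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\intv}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Osc}{Osc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof of Gaussian concentration\\ for stochastic chains of unbounded memory}
\author{Claude}
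\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Gaussian concentration bounds (GCBs) of Chazottes, Gallo and Takahashi for stochastic chains of unbounded memory (SCUMs), with the same constants. One argument covers their two conditions, on the oscillation and on the variation of the kernel, for chains started from a fixed past and for stationary chains. It rests on a one-step inequality for conditional expectations. Taking $\ell^2$ norms before iterating this inequality turns it into a recursion between numbers, from which the constants can be read off. We need no coupling of processes, renewal process, matrix estimate or uniqueness theorem, and the alphabet can be any measurable space. For stationary chains under the oscillation condition we assume continuity of the kernel, as the original proof does, and we show that the statement is false if this is simply omitted.
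\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic chain of unbounded memory (SCUM) is a process in which the law of each symbol may depend on all the earlier ones. These processes have also been studied as chains with complete connections \cite{DF}, chains of infinite order \cite{Harris} and $g$-measures \cite{Keane}. When the dependence on the past is weak, one expects a function of many symbols to concentrate as in McDiarmid's inequality for independent variables \cite{McD}.

Chazottes, Gallo and Takahashi \cite{CGT} proved such a Gaussian concentration bound (GCB) under either of two conditions on the kernel $g$:
\[
\Delta(g)=1-\sum_{j\ge1}\Osc_j(g)>0
\qquad\text{or}\qquad
\Gamma(g)=\prod_{j\ge0}\big(1-\Var_j(g)\big)>0 .
\]
McDiarmid's constant $1/8$ is then divided by $\Delta(g)^2$ or by $\Gamma(g)^2$. Their proof couples two copies of the chain and estimates the probability that they disagree at each later time, with a different argument for each condition. The more recent proofs in \cite{Li,AD}, which concern the first condition, follow the same plan.

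Here we show that these probabilities need not be estimated. We integrate out the symbols one at a time and track the influence of the past on the resulting function, \emph{in excess} of the influence it had on the original function. One integration changes this excess by a simple rule. We take the $\ell^2$ norm of the rule over all sites and only then iterate it, which produces $\Delta(g)$ or $\Gamma(g)$ directly. The same computation in $\ell^1$ shows that the remote past is forgotten, and this settles the stationary case. Hoeffding's lemma is the only concentration result we use.

Section \ref{sec:def} fixes the notation. Section \ref{sec:results} states the theorems and compares the proof with earlier ones. The whole proof is in Section \ref{sec:proofs}. The examples of \cite{CGT} on the sharpness of the two conditions are separate results, which we do not revisit. Statement numbers in \cite{CGT} refer to the preprint of January 2020.

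\section{Definitions and notation}\label{sec:def}

The alphabet $A$ is a measurable space (in \cite{CGT} it is countable). We write $\intv{i}{j}=[i,j]\cap\Z$ and $\omega_i^j=(\omega_i,\dots,\omega_j)$. The set of histories up to time $k\in\Z$ is $\X_k=A^{\intv{-\infty}{k}}$, and $\X^-=\X_{-1}$. Appending $a\in A$ to $x\in\X_{k-1}$ gives $xa\in\X_k$. For probability measures $p,q$ on $A$, let $\|p-q\|_{\TV}=\sup_B|p(B)-q(B)|$. This equals $\frac12\sum_a|p(a)-q(a)|$ when $A$ is countable.

\subsection{Kernels and SCUMs}

A \emph{kernel} $g$ assigns to each $x\in\X^-$, in a measurable way, a probability measure $g(\cdot|x)$ on $A$. By shifting indices we also define $g(\cdot|x)$ for $x\in\X_k$.

\begin{defi}
A probability measure on $A^\Z$ \emph{follows $g$ at time $k$} if the conditional law of $\omega_k$ given $\omega_{-\infty}^{k-1}$ is $g(\cdot|\omega_{-\infty}^{k-1})$. For $x\in\X^-$, let $P^x$ be the measure that has the fixed past $\omega_{-\infty}^{-1}=x$ and follows $g$ at all times $k\ge0$. A measure $\mu$ is \emph{compatible} with $g$ if it follows $g$ at all times $k\in\Z$.
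\end{defi}

Let $\F_{-\infty}^k$ be the $\sigma$-algebra generated by $\omega_{-\infty}^k$. The \emph{left tail} is $\bigcap_k\F_{-\infty}^k$.

\subsection{Regularity of kernels}

The oscillation of order $j\ge1$ and the variation of order $j\ge0$ are the following suprema over $x,y\in\X^-$:
\begin{align*}
\Osc_j(g)&=\sup\big\{\|g(\cdot|x)-g(\cdot|y)\|_{\TV}: x_i=y_i\text{ for all }i\ne-j\big\},\\
\Var_j(g)&=\sup\big\{\|g(\cdot|x)-g(\cdot|y)\|_{\TV}: x_i=y_i\text{ for all }i\in\intv{-j}{-1}\big\}.
\end{align*}
The numbers $\Delta(g)$ and $\Gamma(g)$ were defined in the introduction. Note that $\Gamma(g)>0$ if and only if $\Var_0(g)<1$ and $\sum_j\Var_j(g)<\infty$. We call $g$ \emph{continuous} if $\Var_j(g)\to0$.

\subsection{Gaussian concentration bound}

Let $\mathcal L_n$ be the set of bounded measurable functions of $\omega_0^n$, and let $\mathcal L=\bigcup_{n\ge0}\mathcal L_n$. For $f\in\mathcal L$ and $j\in\Z$, put
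\[
\delta_j(f)=\sup\big\{|f(\omega)-f(\eta)|:\omega_i=\eta_i\text{ for all }i\ne j\big\},
\]
and write $\|\delta(f)\|_p$ for the $\ell^p$ norm of this finitely supported sequence.

\begin{defi}
A probability measure $\nu$ satisfies a GCB with constant $C$ if
\begin{equation}\label{eq:GCB}
\E_\nu\big[\e^{f-\E_\nu[f]}\big]\le\e^{C\|\delta(f)\|_2^2}\qquad\text{for all }f\in\mathcal L .
\end{equation}
\end{defi}

Replacing $f$ by $\theta f$ multiplies the exponent on the right by $\theta^2$. For nonconstant $f$ and $r>0$, Markov's inequality with $\theta=\pm r/(2C\|\delta(f)\|_2^2)$ then gives
\begin{equation}\label{eq:tail}
\nu\big(|f-\E_\nu[f]|>r\big)\le2\exp\Big(-\frac{r^2}{4C\|\delta(f)\|_2^2}\Big).
\end{equation}

\section{Main results and examples}\label{sec:results}

The two theorems below are Theorems 3.1--3.4 of \cite{CGT}, for a general alphabet and with the correction explained in Remark \ref{rem:cont}. Compatible measures are not assumed to be shift-invariant.

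\subsection{GCB under the oscillation condition}

\begin{theo}\label{theo:osc}
Suppose that $\Delta(g)>0$. Then \eqref{eq:GCB} and \eqref{eq:tail} hold with $C=\frac18\Delta(g)^{-2}$ for
\begin{enumerate}
\item[\textup{(i)}] $\nu=P^x$, for every $x\in\X^-$;
\item[\textup{(ii)}] every compatible measure $\nu=\mu$, provided that $g$ is continuous or that $\mu$ is trivial on the left tail.
\end{enumerate}
\end{theo}

The proviso in (ii) cannot be omitted.

\begin{ex}\label{ex:tail}
Let $A=\{0,1\}$. Put $g(1|x)=1$ if $x$ contains infinitely many ones, and $g(1|x)=0$ otherwise. All oscillations vanish, so $\Delta(g)=1$. The measure $\mu$ giving mass $1/2$ to each constant sequence is shift-invariant and compatible. For $f=\omega_0+\dots+\omega_n$ we have $\|\delta(f)\|_2^2=n+1$ and $|f-\E_\mu[f]|=(n+1)/2$ almost surely. Hence \eqref{eq:tail} fails for every $C$ when $r=(n+1)/4$ and $n$ is large.
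\end{ex}

\begin{rem}\label{rem:cont}
Theorem 3.2 of \cite{CGT} is stated without the proviso. Its proof (Lemma 5.3 there) uses continuity of $g$ to obtain tail triviality, and asserts that continuity follows from $\Delta(g)>0$. Example \ref{ex:tail} shows that it does not. The need for continuity is also pointed out in \cite{AD}.

If $A$ is countable and $\Delta(g)>0$, it is enough that each $g(a|\cdot)$ be continuous in the product topology. Indeed, let $x,y$ agree on $\intv{-j}{-1}$. Change $x$ into $y$ one site at a time, from right to left, and pass to the limit by Fatou's lemma. This gives $\Var_j(g)\le\sum_{i>j}\Osc_i(g)\to0$.
\end{rem}

\subsection{GCB under the variation condition}

\begin{theo}\label{theo:var}
Suppose that $\Gamma(g)>0$. Then \eqref{eq:GCB} and \eqref{eq:tail} hold with $C=\frac18\Gamma(g)^{-2}$ for
\begin{enumerate}
\item[\textup{(i)}] $\nu=P^x$, for every $x\in\X^-$;
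\item[\textup{(ii)}] every compatible measure $\nu=\mu$.
\end{enumerate}
\end{theo}

\begin{ex}
Let $A=\R$, let $\psi:\R\to[0,1]$ be measurable, and let $\sum_{j\ge1}|\xi_j|<\infty$. Take $g(\cdot|x)$ to be the normal law with mean $\sum_j\xi_j\psi(x_{-j})$ and variance one. Then $\Osc_j(g)\le|\xi_j|/\sqrt{2\pi}$, $\Var_j(g)\le\sum_{i>j}|\xi_i|/\sqrt{2\pi}$ and $\Var_0(g)<1$. So Theorem \ref{theo:osc} applies if $\sum_j|\xi_j|<\sqrt{2\pi}$, and Theorem \ref{theo:var} applies if $\sum_jj|\xi_j|<\infty$.
\end{ex}

\subsection{Comparisons with existing proofs}

The proof in \cite{CGT} begins with the coupling-matrix inequality of \cite{CCKR}, applied to the one-step maximal coupling of two chains. Under the oscillation condition, it solves a linear system of inequalities for the disagreement probabilities, and it reaches the stationary measure through the uniqueness and tail triviality theorems of \cite{FM}. Under the variation condition, it dominates the disagreements by an auxiliary renewal process and analyses the renewal equation. Lemma \ref{lem:step} and Proposition \ref{prop:norm} below replace these steps, for both conditions at once.

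Li \cite{Li} treats the oscillation condition for finite sequences over a finite alphabet, using a coupling, a matrix resolvent and Schur's test. Alquier and Doukhan \cite{AD} prove a Wasserstein version of Theorem \ref{theo:osc}(ii), using successive couplings and a renewal sequence. Both papers allow settings that we do not consider, but neither treats the variation condition. Transportation methods give related bounds with $(n+1)\|\delta(f)\|_\infty^2$ in place of $\|\delta(f)\|_2^2$ \cite{Marton,DGW}. Another route, through coupling from the past and finitary codings, is taken in \cite{CGT26}.

Several of our ingredients are classical. Applying Hoeffding's lemma to successive conditional expectations is the method of bounded differences \cite{McD}; it was used for dependent variables without coupling in \cite{KRam}. Following oscillations through conditional expectations goes back to Dobrushin \cite{Dob}, and \eqref{eq:stepO} is an estimate of this kind; see also \cite{FM,KRag,DoF}. Splitting off the common part of two measures is Doeblin's idea, and it also underlies maximal coupling. Inequality \eqref{eq:stepV} is an analytic counterpart of the ``house of cards'' comparison in \cite{BFG}. What we have not found in the literature is the combination of the excess \eqref{eq:u} with the scalar recursions \eqref{eq:recO} and \eqref{eq:recV}.

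\section{Proofs of the results}\label{sec:proofs}

Fix $f\in\mathcal L_n$ and write $\delta_j=\delta_j(f)$. We prove the two theorems together, with the following notation:
\[
\begin{array}{lll}
\text{case O (Theorem \ref{theo:osc}):}&\quad\kappa=\Delta(g),&\quad S_i=\{i\};\\[3pt]
\text{case V (Theorem \ref{theo:var}):}&\quad\kappa=\Gamma(g),&\quad S_i=\intv{-\infty}{i}.
\end{array}
\]

\subsection{Integrating out one symbol}

Define $f_k:\X_k\to\R$ by $f_k(x)=f(x_0^n)$ for $k\ge n$, and by
\[
f_{k-1}(x)=\int f_k(xa)\,g(\dd a|x)\qquad(k\in\Z).
\]
For $x,y\in\X_k$, let $\rho(x,y)=\sum_{j\le k}\delta_j\mathds 1_{\{x_j\ne y_j\}}$. The \emph{excess} influence of a set $S\subset\intv{-\infty}{k}$ on $f_k$ is
\begin{equation}\label{eq:u}
u_k(S)=\sup\big\{f_k(x)-f_k(y)-\rho(x,y): x,y\in\X_k\text{ agree outside }S\big\}.
\end{equation}
Clearly $0\le u_k(S)\le2\|f\|_\infty$. Changing one coordinate at a time shows that $u_k(S)=0$ for $k\ge n$. Put $c_k=\delta_k+u_k(S_k)$, which vanishes for $k>n$. Since $k\in S_k$,
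\begin{equation}\label{eq:range}
f_k(xa)-f_k(xb)\le c_k\qquad(x\in\X_{k-1},\ a,b\in A).
\end{equation}

\begin{lemma}\label{lem:step}
Let $S\subset\intv{-\infty}{k-1}$ and $t\in[0,1]$. Suppose that $\|g(\cdot|x)-g(\cdot|y)\|_{\TV}\le t$ whenever $x,y\in\X_{k-1}$ agree outside $S$. Then
\begin{align}
u_{k-1}(S)&\le u_k(S)+t\,c_k&&\text{in both cases},\label{eq:stepO}\\
u_{k-1}(S)&\le(1-t)\,u_k(S)+t\,c_k&&\text{in case V}.\label{eq:stepV}
\end{align}
\end{lemma}

\begin{proof}
Take such $x,y$. The measure $g(\cdot|x)\wedge g(\cdot|y)$ has mass at least $1-t$; let $\lambda$ be a multiple of it with mass exactly $1-t$. Then $g(\cdot|x)-\lambda$ and $g(\cdot|y)-\lambda$ are nonnegative measures of mass $t$, so
\[
f_{k-1}(x)-f_{k-1}(y)\le(1-t)\sup_a\big[f_k(xa)-f_k(ya)\big]+t\sup_{a,b}\big[f_k(xa)-f_k(yb)\big].
\]
The first supremum is at most $\rho(x,y)+u_k(S)$. By \eqref{eq:range}, the second exceeds the first by at most $c_k$, and \eqref{eq:stepO} follows. In case V, the definition of $u_k(S_k)$ applies to every pair in $\X_k$. The second supremum is then at most $\rho(x,y)+\delta_k+u_k(S_k)=\rho(x,y)+c_k$, and \eqref{eq:stepV} follows.
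\end{proof}

\subsection{Bounding the increments by oscillation and by variation}

\begin{prop}\label{prop:norm}
For $p=1,2$, the sequence $c=(c_k)_{k\in\Z}$ satisfies $\|c\|_p\le\kappa^{-1}\|\delta(f)\|_p$.
\end{prop}

\begin{proof}
Fix $m\ge0$ and let $\|\cdot\|$ be the $\ell^p$ norm of sequences indexed by $i\ge-m$. Put
\[
M=\|(c_i)_i\|<\infty,\qquad N_\ell=\big\|\big(u_{i+\ell}(S_i)\big)_i\big\|\quad(\ell\ge0).
\]
Then $M-N_0\le\|\delta(f)\|_p$ by the definition of $c_i$, and $N_\ell=0$ for $\ell\ge n+m$.

Lemma \ref{lem:step} applies to $S=S_i$ and $k=i+\ell+1$, with $t=\Osc_{\ell+1}(g)$ in case O and $t=\Var_\ell(g)$ in case V. As $t$ does not depend on $i$, we can take norms in $i$. Using the triangle inequality and $\|(c_{i+\ell+1})_i\|\le M$, we get from \eqref{eq:stepO} and \eqref{eq:stepV}, respectively,
\begin{align}
M-N_\ell&\ge(M-N_{\ell+1})-\Osc_{\ell+1}(g)\,M&&\text{in case O},\label{eq:recO}\\
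M-N_\ell&\ge\big(1-\Var_\ell(g)\big)(M-N_{\ell+1})&&\text{in case V}.\label{eq:recV}
\end{align}
Iterating from $\ell=0$ until $N_\ell$ vanishes gives $M-N_0\ge\Delta(g)M$ in case O, and $M-N_0\ge\Gamma(g)M$ in case V. Thus $\kappa M\le\|\delta(f)\|_p$. Let $m\to\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{theo:osc} and \ref{theo:var}}

Hoeffding's lemma \cite{Hoeffding} states that $\E[\e^Z]\le\e^{\E[Z]+b^2/8}$ if $Z$ takes values in an interval of length $b$. By \eqref{eq:range}, it gives
\[
\int\e^{f_k(xa)}\,g(\dd a|x)\le\e^{f_{k-1}(x)+c_k^2/8}\qquad(x\in\X_{k-1}).
\]
Let $m\ge1$ and let $\nu$ follow $g$ at all times $k>-m$. Integrating out $\omega_n,\omega_{n-1},\dots,\omega_{-m+1}$ in turn, and using Proposition \ref{prop:norm} with $p=2$, we obtain
\begin{equation}\label{eq:main}
\E_\nu[f]=\E_\nu[f_{-m}],\qquad
\E_\nu\big[\e^f\big]\le\exp\Big(\frac{\|\delta(f)\|_2^2}{8\kappa^2}\Big)\,\E_\nu\big[\e^{f_{-m}}\big].
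\end{equation}

\begin{proof}[Proof of part \textup{(i)} of both theorems]
Take $\nu=P^x$ and $m=1$. Then $f_{-1}$ is almost surely constant, hence equal to $\E_\nu[f]$, and \eqref{eq:main} is the required bound.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)} of both theorems]
For $\nu=\mu$, \eqref{eq:main} holds for every $m\ge1$. By bounded convergence, it suffices to show that $f_{-m}\to\E_\mu[f]$ almost surely.

Suppose that $g$ is continuous, which is automatic when $\Gamma(g)>0$. Take $S=\intv{-\infty}{-m}$ and apply \eqref{eq:stepO} for $k=-m+1,\dots,n$, with $t=\Var_{k+m-1}(g)$. Since $\rho=0$ on $\X_{-m}$ and $u_n(S)=0$,
\[
\sup f_{-m}-\inf f_{-m}=u_{-m}(S)\le\sum_{k>-m}\Var_{k+m-1}(g)\,c_k .
\]
By Proposition \ref{prop:norm} with $p=1$, we have $\sum_kc_k<\infty$, so the right-hand side tends to $0$ by dominated convergence. As $\E_\mu[f_{-m}]=\E_\mu[f]$, the functions $f_{-m}$ converge uniformly to $\E_\mu[f]$.

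If instead $\mu$ is trivial on the left tail, then $f_{-m}=\E_\mu[f\,|\,\F_{-\infty}^{-m}]$ converges almost surely to $\E_\mu[f]$ by the reverse martingale theorem.
\end{proof}

\end{document}
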